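# On the shadowing time of typical symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebogi, Hammel, Yorke, and Sauer conjectured that an orbit of a typical Hamiltonian map, computed with one-step error $\delta$, stays within $\sqrt\delta$ of an exact orbit for about $\delta^{-1/2}$ steps. We prove a power law of this kind for almost every partially hyperbolic $C^r$ symplectic diffeomorphism of a torus, and for almost every symplectic torus map with Diophantine quasi-periodic forcing. The errors may come from noise, round-off, or an arbitrary $C^1$-small change of the map. Our exponent is explicit. It is smaller than $1/2$ and tends to $1/2$ as the unstable dimension or the number of frequencies grows. For almost every other symplectic torus map, we show that close returns are the only possible obstruction to such a law.

*MSC:* 37C50, 37J11, 65P10. *Keywords:* shadowing, symplectic map, round-off error, prevalence, Wegner estimate.

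## 1. Introduction

The simplest instance of shadowing is the scalar recursion $y_{k+1}=ay_k+e_k$ with $|a|>1$ and $|e_k|\le\delta$. The difference $y_k-a^ky_0$ can grow exponentially. However, the initial value $x_0=y_0+\sum_{l=0}^{n-1}a^{-1-l}e_l$ satisfies
$$y_k-a^kx_0=-\sum_{l=k}^{n-1}a^{k-1-l}e_l=O(\delta),\qquad 0\le k\le n.\tag{1}$$
The shadowing lemma of Anosov [1] and Bowen [3] extends (1) to uniformly hyperbolic maps. Without hyperbolicity, Gronwall's inequality justifies a computation for only about $\log(1/\delta)$ steps.

Experiments suggest much longer times. Following [10], Grebogi, Hammel, Yorke, & Sauer [9] conjectured that a noisy chaotic orbit of a typical two-dimensional Hamiltonian map is shadowed within $\sqrt\delta$ for about $\delta^{-1/2}$ steps. To our knowledge, no positive power of $1/\delta$ has been established for the typical members of any open set of non-hyperbolic smooth symplectic maps.

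This article establishes such a power law in every dimension. There are two difficulties. The kernel which replaces $a^{k-1-l}$ in (1) has no uniform bound. It also depends on the whole orbit, and hence on the errors to which it is applied.

Our result also controls the distribution of the shadowing orbit. For a map $F$ of a torus with Lebesgue probability measure $\lambda$, and a random sequence $Y=(Y_0,\dots,Y_n)$, put
$$\operatorname{def}_\delta(Y)=\inf_X\max\Big\{\mathbb P\big(\max_{k\le n}\operatorname{dist}(Y_k,F^kX)>\sqrt\delta\big),\ \|\operatorname{Law}(X)-\lambda\|_{TV}\Big\}.$$
The infimum runs over random points $X$ on the same probability space.

"Almost every" is meant in the sense of prevalence (cf. [13]). Setting 3.1 constructs a random symplectic diffeomorphism $G$ whose law has compact support in $C^r$ containing the identity. A property holds for *almost every* $F\in\mathcal U$ if, for every $F_0$ in the class $\mathcal D$ below, almost surely $G\circ F_0$ has the property or lies outside $\mathcal U$. Further notation is collected in Subsection 1.1.

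**Theorem 1.1 (Polynomial shadowing time).** *Let $d\ge1$, $b\ge0$, $r\ge2$ be integers, let $\omega\in\mathbb T^b$, let $M=\mathbb T^b\times\mathbb T^{2d}$, and let $\mathcal D$ be the set of $C^r$ diffeomorphisms $F(\theta,z)=(\theta+\omega,f(\theta,z))$ of $M$ for which every $f(\theta,\cdot)$ is symplectic. Assume one of the following.*

- *(A) $b=0$, $\mathcal U\subseteq\mathcal D$ is the open set of partially hyperbolic maps with unstable dimension $u\ge1$, and $\beta_0=2/u$.*
- *(B) $b\ge1$, $\inf_{k\ge1}k^{\beta_0}\operatorname{dist}(k\omega,0)>0$, and $\mathcal U=\mathcal D$.*

*Let*
$$0<\gamma<\frac1{2+2\beta_0(r-1)},\qquad n=\lfloor\delta^{-\gamma}\rfloor.$$
*Then almost every $F\in\mathcal U$ has the following properties.*

1. *Let $Y_0$ have law $\lambda$ and let $Y_{k+1}=F(Y_k)+e_k$, where $Y_0,e_0,e_1,\dots$ are independent, $\mathbb Ee_k=0$, and $\mathbb E|e_k|^2\le\delta^2$. Then $\operatorname{def}_\delta(Y_0,\dots,Y_n)\to0$ as $\delta\to0$, uniformly in the laws of the errors.*
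2. *Assume also $\gamma<1/(3+2\beta_0(r-1))$. Let $Y_0$ have law $\lambda$ and let $Y_{k+1}=F(Y_k)+e(Y_k)$. Then $\operatorname{def}_\delta(Y_0,\dots,Y_n)\to0$ as $\delta\to0$, uniformly over all $e\in C^1(M,\mathbb R^{2d})$ with $|e|\le\delta$ and $|De|\le\delta$.*
3. *Let $[\,\cdot\,]$ denote rounding to $p$ binary digits, let $\delta=\sqrt d\,2^{-p}$, and let $Y_0=[x]$, $Y_{k+1}=[F(Y_k)]$. Then the measure of the set of $x$ for which $Y_0,\dots,Y_n$ stays within $\sqrt\delta$ of an orbit of $F$ tends to $1$ as $p\to\infty$.*

Theorem 1.1 is deduced in Section 3 from Theorem 3.2 and the estimates behind it. In case (A) it allows every $\gamma<u/(2u+4(r-1))$. In case (B), for Lebesgue almost every $\omega$, it allows every $\gamma<b/(2b+2(r-1))$. It relates to the literature as follows.

(i) The finite-time theorems of Sauer & Yorke [19] and Chow & Palmer [6] certify an individual computed orbit once a norm associated with the linearized equation has been evaluated. Proposition 3.3 bounds such a norm in advance.

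(ii) Tikhomirov [21] and Monakov & Tikhomirov [15] prove power laws for linear skew products. In those models, as in the heuristic theory of [18], the exponent depends on the fluctuations of finite-time Lyapunov exponents. Our exponent does not depend on the Lyapunov spectrum, which may contain zero.

(iii) Case (A) places no restriction on the center dynamics. By Horita & Tahzibi [11], robustly transitive and stably ergodic symplectic maps are partially hyperbolic. Case (B) assumes no hyperbolicity and includes $d=1$.

(iv) Chandramoorthy & Wang [5] show that infinitely long shadowing orbits can have the wrong statistics. On the time scale of items 1 and 2, the shadowing orbit is close in total variation to an orbit with uniformly distributed initial point.

(v) A finite horizon is necessary in general. For a transitive map without the shadowing property, infinite random pseudo-orbits are almost surely not shadowed [22]. Moreover, $\delta^{\vartheta}$-shadowing of *all* pseudo-orbits of length $\delta^{-\gamma}$ with $\vartheta,\gamma>1/2$ forces structural stability [20].

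Assumptions (A) and (B) serve only to exclude very close returns of an orbit to itself. Theorem 3.2 holds without them. It shows, for example, that for almost every area-preserving map of $\mathbb T^2$, only a vanishing proportion of rounded orbits avoid close returns and yet fail to be shadowed. We cannot prove that close returns are rare for such maps. Thus the conjecture of [9] in its original form, with exponent $1/2$ for autonomous maps in dimension two, remains open. Our results require $r<\infty$ and say nothing about an individual map such as the standard map.

The proof has three parts.

First, we express the global error through the local errors, imposing a periodic boundary condition on the displacement. This is a two-sided form of the Alekseev–Gröbner formula. Kernels which anticipate the noise also occur in the Itô–Alekseev–Gröbner formula of Hudde, Hutzenthaler, Jentzen, & Mazzonetto [12], where they are handled by Skorohod integrals. We handle them by a change of variables, in the spirit of Ramer [17].

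Second, symplecticity turns the linearized equation into a unitary operator, a scattering zipper in the sense of Marin & Schulz-Baldes [14].

Third, we prove a Wegner estimate (cf. [23]) for this operator by rotating the derivative at one point without moving the orbit. The use of a multiscale random series to obtain Wegner estimates for deterministic operators is due to Chulaevsky [7]. There the underlying orbit does not depend on the random parameters.

### 1.1 Notation

We write $\mathbb T=\mathbb R/\mathbb Z$ and $m=b+2d$. The symbol $J$ denotes the standard symplectic matrix, and $\operatorname{dist}$ is the flat distance. For $x=(\theta,z)\in M$ and $w\in\mathbb R^{2d}$ let $x+w=(\theta,z+w)$. The letter $D$ denotes differentiation in $z$. Rounding also acts only on $z$: the point $[x]$ has $z$-component in $2^{-p}\mathbb Z^{2d}$, and $x\in[x]+2^{-p}[-\frac12,\frac12)^{2d}$.

Operator norms carry no subscript, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Total variation distance is the supremum of the differences over Borel sets.

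For $b=0$ we call $F$ *partially hyperbolic with unstable dimension $u$* if there are a continuous invariant splitting $E^u\oplus E^{cs}$ with $\dim E^u=u$ and an $\ell\ge1$ such that $|DF^\ell v|>2\max\{1,|DF^\ell v'|\}$ for all unit vectors $v\in E^u$, $v'\in E^{cs}$ at the same point.

A sequence is *$\rho$-separated* if its terms have pairwise distance at least $\rho$. We write $\Sigma_{n,\rho}$ for the set of $x$ such that $x,Fx,\dots,F^nx$ is $\rho$-separated.

For $n\ge2$ let $\mathcal H_n=\ell^2(\mathbb Z/n\mathbb Z;\mathbb R^{2d})$. For $\mathbf x=(x_0,\dots,x_{n-1})\in M^n$ define $L_{\mathbf x}$ on $\mathcal H_n$ by
$$(L_{\mathbf x}w)_k=w_{k+1}-DF(x_k)w_k.$$
Only $w$ is periodic here; the sequence $\mathbf x$ need not close up. If $x_k=F^kx$, we write $L_n(x)$ for this operator. We put $g_n(x)=\|L_n(x)^{-1}\|_{HS}$, with the value $\infty$ if $L_n(x)$ is singular.

## 2. Shadowing in the case of a bounded inverse

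Throughout this section we fix $F\in\mathcal D$ and $K\ge1$ such that $|DF|\le K$ and $|DF(x+w)-DF(x)|\le K|w|$. Put
$$Q_{\mathbf x}(w)_k=\int_0^1\big(DF(x_k+\tau w_k)-DF(x_k)\big)w_k\,d\tau.$$
Then
$$\begin{aligned}F(x_k+w_k)&=F(x_k)+DF(x_k)w_k+Q_{\mathbf x}(w)_k,\\ \|Q_{\mathbf x}(w)-Q_{\mathbf x}(w')\|&\le K\max\{\|w\|,\|w'\|\}\,\|w-w'\|.\end{aligned}\tag{2}$$

We begin with the usual contraction argument of finite-time shadowing (cf. [6]).

**Lemma 2.1.** *Let $\mathbf x\in M^n$, $t\ge1$, and $\delta>0$ satisfy $\|L_{\mathbf x}^{-1}\|\le t$ and $8Kt\sqrt\delta\le1$. Let $E\colon\mathcal H_n\to\mathcal H_n$ have Lipschitz constant at most $1/(4t)$, and assume $\|L_{\mathbf x}^{-1}E(0)\|\le\sqrt\delta/2$. Then*
$$w=L_{\mathbf x}^{-1}\big(E(w)+Q_{\mathbf x}(w)\big)\tag{3}$$
*has exactly one solution with $\|w\|\le\sqrt\delta$. It satisfies $\|w\|\le2\|L_{\mathbf x}^{-1}E(0)\|$.*

*Proof.* By (2), the right-hand side of (3) has Lipschitz constant at most $\frac14+\frac18<\frac12$ on the ball of radius $\sqrt\delta$. It maps $0$ into the ball of half that radius. Banach's fixed point theorem gives both claims. ∎

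The next proposition matches exact orbits with perturbed orbits, with almost no loss of volume.

**Proposition 2.2.** *Let $n\ge2$, $t\ge1$, and $8Kt\sqrt\delta\le1$. Let $e_0,\dots,e_{n-1}\in C^1(M,\mathbb R^{2d})$ satisfy $|De_k|\le\delta_1\le\delta$. Put*
$$O=\Big\{x:\ g_n(x)<t,\ \big\|L_n(x)^{-1}(e_k(F^kx))_k\big\|<\tfrac12\sqrt\delta\Big\},\qquad\kappa=\sqrt{2d}\,t\,(K\sqrt\delta+\delta_1\sqrt n).$$
*Then there is an injective $C^1$ map $\Psi\colon O\to M$ with the following properties.*

1. *The sequence $y_0=\Psi(x)$, $y_{k+1}=F(y_k)+e_k(y_k)$ satisfies $\operatorname{dist}(y_k,F^kx)\le\sqrt\delta$ for $0\le k\le n$.*
2. *Every Borel set $S\subseteq O$ satisfies $\lambda(\Psi(S))\ge(1-\kappa)\lambda(S)$.*

*Proof.* **Construction.** For $x\in O$ put $x_k=F^kx$ and $L=L_n(x)$. Apply Lemma 2.1 with $E(w)_k=e_k(x_k+w_k)$, and set $\Psi(x)=x+w_0$. By (2) and (3), $y_k=x_k+w_k$ for $0\le k\le n$, where $w_n=w_0$. This proves item 1.

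The expression $Lw-E(w)-Q_{\mathbf x}(w)$ is $C^1$ in $(x,w)$. Its derivative in $w$ at the solution is the operator
$$(L'v)_k=v_{k+1}-(DF+De_k)(y_k)v_k.$$
Since $\|L'-L\|\le K\sqrt\delta+\delta\le1/(2t)$, this operator is invertible. The set $O$ is open and $\|w\|<\sqrt\delta$ on it. The implicit function theorem and uniqueness therefore show that $\Psi$ is $C^1$.

**Injectivity.** Suppose that $\Psi(x)=\Psi(x')$, with displacements $w$ and $w'$. Put $v=w-w'$. Then $F^kx'=x_k+v_k$ for $0\le k\le n$, and $\|v\|\le2\sqrt\delta$. By (2),
$$v_{k+1}-DF(x_k)v_k-Q_{\mathbf x}(v)_k\in\mathbb Z^{2d}.$$
This vector has length at most $2(1+K)\sqrt\delta\le\frac12$, so it vanishes. Hence $\|v\|\le tK\|v\|^2\le\|v\|/4$, and $x=x'$.

**The Jacobian.** Put $P=DF(x_{n-1})\cdots DF(x_0)$, and let $P'$ be the corresponding product of the matrices $(DF+De_k)(y_k)$. Differentiating $y_0=x+w_0$ and $y_n=x_n+w_0$ gives
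$$(P'-I)D\Psi=P-I.$$
Block elimination gives $|\det L|=|\det(P-I)|$ and $|\det L'|=|\det(P'-I)|$. For any matrices $A,B$ we have $|\det(I+AB)|\le\exp(\|A\|_{HS}\|B\|_{HS})$. Moreover, $\|L'-L\|_{HS}\le\sqrt{2d}\,(K\|w\|+\delta_1\sqrt n)$. It follows that
$$|\det D\Psi|=\big|\det\big(I+L^{-1}(L'-L)\big)\big|^{-1}\ge e^{-\kappa}\ge1-\kappa.$$
Since $\Psi$ preserves $\theta$, this is its full Jacobian. Item 2 follows. ∎

As a consequence, the defect is controlled by a quantity which involves only exact orbits.

**Corollary 2.3.** *Let $n\ge2$, $t\ge1$, and $8Kt\sqrt\delta\le1$. Let $Y=(Y_0,\dots,Y_n)$ be generated as in item 1 or item 2 of Theorem 1.1. In the second case assume $2t\sqrt{n\delta}<1$. Then*
$$\operatorname{def}_\delta(Y)\le\lambda(g_n\ge t)+Ct\sqrt\delta,$$
*where $C$ depends only on $d$ and $K$.*

*Proof.* Apply Proposition 2.2 to each realization of the errors. In both cases $\kappa\le Ct\sqrt\delta$.

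Fix $x$ with $g_n(x)<t$. In the second case $x\in O$, because $t\delta\sqrt n<\sqrt\delta/2$. In the first case $L_n(x)$ is deterministic, so $\mathbb E\|L_n(x)^{-1}e\|^2\le\delta^2t^2$. Chebyshev's inequality gives $\mathbb P(x\notin O)\le4\delta t^2\le t\sqrt\delta$.

Let $\Omega'=\{Y_0\in\Psi(O)\}$. Put $X=\Psi^{-1}(Y_0)$ on $\Omega'$ and $X=Y_0$ elsewhere. This is measurable, since in the first case $\Psi$ is jointly continuous in $(x,e)$ and injective in $x$. As $Y_0$ is uniform and independent of the errors, every Borel set $S\subseteq M$ satisfies
$$\mathbb P(\Omega',X\in S)=\mathbb E\,\lambda(\Psi(S\cap O))\ge\lambda(S)-\lambda(g_n\ge t)-Ct\sqrt\delta.$$
The choice $S=M$ bounds the probability that $X$ fails to shadow $Y$. The inequality for all $S$ bounds the total variation distance. ∎

## 3. Shadowing in the general case

We first construct the random perturbation.

**Setting 3.1.** Let $\chi\in C_c^\infty((-\frac12,\frac12)^m)$ equal $1$ on $[-\frac25,\frac25]^m$. For $(a,\varphi)\in\mathbb R^{2d}\times\mathbb R$ let $\Gamma_{a,\varphi}$ be the time-one map of $\dot z=J\nabla_z(\varphi\chi|z|^2/2)$, followed by the time-one map of $\dot z=J\nabla_z(\chi\langle J^{-1}a,z\rangle)$. The variable $\theta$ is held fixed. For small parameters, $\Gamma_{a,\varphi}$ differs from the identity by $O(|a|+|\varphi|)$ in $C^r$, and
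$$\Gamma_{a,\varphi}(\theta,z)=(\theta,e^{\varphi J}z+a)\qquad\text{on }[-\tfrac13,\tfrac13]^m.$$

For $j\ge1$ put $s_j=2^{-j}$ and $\eta_j=\varepsilon_0j^{-2}s_j^{r-1}$. *Level* $j$ consists of $2^m$ *layers*, indexed by $v\in\{0,\frac12\}^m$. Layer $v$ consists of the disjoint open cubes in $M$ of side $s_j$ with centers $c\in s_j(\mathbb Z^m+v)$. The *core* of a cube is the concentric cube of side $2s_j/3$.

Every cube receives independent parameters $(a_c,\varphi_c)$, uniformly distributed on $[-\eta_j,\eta_j]^{2d+1}$. Its layer acts on it by
$$x\mapsto c+s_j\Gamma_{a_c,\varphi_c}((x-c)/s_j).$$
Let $G$ be the composition of all layers, taken in a fixed order with lower levels first.

A layer of level $j$ differs from the identity by $O(\varepsilon_0j^{-2})$ in $C^r$. We fix $\varepsilon_0\in(0,1]$ so small that two conditions hold:

- every composition of consecutive layers is within $\frac12$ of the identity in $C^r$;
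- the displacements caused by the layers of level $j$ add up to at most $s_j/100$.

The infinite composition converges in $C^r$, uniformly in the parameters. Hence $G$ depends continuously on the parameters, which range over a compact product space.

Now fix $F_0\in\mathcal D$ and put $F=G\circ F_0$. Constants $C$ below do not depend on the parameters or on $n,\rho,t,\delta$.

Let $A_j$ be $F_0$ followed by the levels below $j$, and let $C_0\ge1$ bound the Lipschitz constants of all $A_j^{-1}$. Given $\rho\in(0,\frac12]$, take the least $j$ with $2\sqrt m\,C_0s_j<\rho$. Write $A,s,\eta$ for $A_j,s_j,\eta_j$, and write $\mathbb E_j$ for integration over the parameters of level $j$ only. Then
$$s\ge\eta\ge\frac{\rho^{r-1}}{C\log^2\rho}.\tag{4}$$

For $x\in M$ let $\mathcal C(x)$ be the set of cubes of level $j$ whose centers lie within $s$ of $Ax$ in the maximum norm. At least one center lies within $s/4$. Let $c(x)$ be the first such cube in a fixed order. The construction gives two facts.

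**(F1)** If $\operatorname{dist}(x,x')\ge\rho$, then $\mathcal C(x)\cap\mathcal C(x')=\emptyset$.

**(F2)** Suppose that $\operatorname{dist}(Ax,Ax')\le s/100$. Near $x'$, the map $F$ depends on level $j$ only through the cubes in $\mathcal C(x)$. The point $x'$ arrives at the layer of $c(x)$ in the interior of the core of $c(x)$. Therefore
$$DF(x')=Te^{\varphi_{c(x)}J}V,$$
where $V$ and $T$ are the derivatives of the maps before and after that layer. They are symplectic, and they and their inverses are bounded by $C$.

The main result of this section needs neither (A) nor (B).

**Theorem 3.2.** *Let $\beta>0$, let $0<\gamma<1/(2+2\beta(r-1))$, let $n=\lfloor\delta^{-\gamma}\rfloor$, and put*
$$R_F=\limsup_{k\to\infty}\lambda(M\setminus\Sigma_{k,k^{-\beta}}).$$
*Then almost every $F\in\mathcal D$ has the following properties.*

1. *For the noisy orbits of Theorem 1.1, $\limsup_{\delta\to0}\sup\operatorname{def}_\delta(Y_0,\dots,Y_n)\le R_F$. The supremum runs over all admissible errors.*
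2. *If $\gamma<1/(3+2\beta(r-1))$, the same holds for the $C^1$ perturbations of Theorem 1.1.*
3. *The measure of the set of $x$ whose rounded orbit $Y_0,\dots,Y_n$ is $n^{-\beta}$-separated, but does not stay within $\sqrt\delta$ of any orbit of $F$, tends to $0$ as $p\to\infty$.*

Its proof rests on two propositions. The first bounds $g_n$ along separated orbits.

**Proposition 3.3.** *Assume Setting 3.1. For all $x\in M$, $n\ge2$, $\rho\in(0,\frac12]$, and $t>0$,*
$$\mathbb E_j\,\mathbf 1\{x\in\Sigma_{n,\rho},\ g_n(x)\ge t\}\le\frac{Cn}{\eta t}.$$

*Proof.* Let $\nu(\tau)$ be the number of singular values of $L_n(x)$ in $[0,\tau]$. We claim that
$$\mathbb E_j\big[\mathbf 1\{x\in\Sigma_{n,\rho}\}\,\nu(\tau)\big]\le Cn\tau/\eta.\tag{5}$$
If $\sigma_i$ are the singular values, then
$$\mathbf 1\{g_n(x)\ge t\}\le\sum_i\min\{1,(t\sigma_i)^{-2}\}=\int_0^1\nu\big(1/(t\sqrt v)\big)\,dv.$$
Thus (5) implies the proposition.

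**Reduction to a unitary operator.** Put $x_k=F^kx$, and factor $DF(x_k)=T_ke^{\varphi_kJ}V_k$ as in (F2). Put $V_n=V_0$ and $N_k=V_{k+1}T_k$. With $\tilde w_k=V_kw_k$ we have
$$V_{k+1}(L_n(x)w)_k=\tilde w_{k+1}-N_ke^{\varphi_kJ}\tilde w_k.$$
Let $W$ be the unitary operator which Lemma A.1 associates with $(N_k,\varphi_k)_k$, and let $\Pi_k$ be the projection onto site $k$. Since the matrices $V_k^{\pm1}$ are bounded, that lemma gives
$$\nu(\tau)\le\sum_{k=0}^{n-1}\operatorname{Tr}\big(\Pi_k\mathbf 1_I(W)\big)\tag{6}$$
for a deterministic arc $I$ of the unit circle with length $|I|\le C\tau$.

**Averaging at one site.** Fix $k$ and a cube $c$ of level $j$. Freeze all parameters except $(a,\varphi)=(a_c,\varphi_c)$. Consider the event
$$\mathcal E_{k,c}=\{c\notin\mathcal C(x_l)\text{ for all }l<k,\ \ c(x_k)=c\}.$$
By (F2) and induction on $l$, this event does not depend on $(a,\varphi)$. Suppose that it occurs. Then $x_0,\dots,x_k$ do not depend on $(a,\varphi)$ either. Nor does the point $y$ at which $x_k$ arrives at the layer of $c$.

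Let $\zeta$ be the $z$-component of $(y-c)/s$. The layer sends $y$ to $y+sh$, where
$$h=a+(e^{\varphi J}-\mathrm{Id})\zeta.$$
The change of variables $(a,\varphi)\mapsto(h,\varphi)$ has Jacobian one. Hence $(h,\varphi)$ has density at most $(2\eta)^{-2d-1}$, supported in $\{|h|\le C\eta,\ |\varphi|\le\eta\}$.

Fix $h$, and suppose that $x\in\Sigma_{n,\rho}$ for one admissible value of $\varphi$. Changing $\varphi$ with $h$ fixed leaves $x_{k+1}$ unchanged. By (F1), the later steps do not use the cube $c$. Therefore the entire orbit, all matrices $T_l,V_l$, and all angles $\varphi_l$ with $l\ne k$ are unchanged. In other words, $W$ varies only through $\varphi_k=\varphi$.

Extend the integral over $\varphi$ to the full circle and apply Lemma A.2. The expectation over $(a,\varphi)$ of
$$\mathbf 1_{\mathcal E_{k,c}}\mathbf 1\{x\in\Sigma_{n,\rho}\}\operatorname{Tr}(\Pi_k\mathbf 1_I(W))$$
is then at most
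$$\mathbf 1_{\mathcal E_{k,c}}\,(2\eta)^{-2d-1}(2C\eta)^{2d}\,2d\,|I|\le\mathbf 1_{\mathcal E_{k,c}}\,C\tau/\eta.$$
For fixed $k$ the events $\mathcal E_{k,c}$ are disjoint, and by (F1) they cover $\{x\in\Sigma_{n,\rho}\}$. Integrating over the other parameters of level $j$, summing over $c$ and $k$, and using (6) proves (5). ∎

The second proposition treats round-off. These errors are deterministic once $F$ is given, so we use a coupling in place of Proposition 2.2.

**Proposition 3.4.** *Assume Setting 3.1. Let $n\ge2$, $\rho\in(0,\frac12]$, $t\ge1$, and $\delta=\sqrt d\,2^{-p}$. Let $Z$ be the set of $x$ whose rounded orbit $Y_0,\dots,Y_n$ does not stay within $\sqrt\delta$ of any orbit of $F$. Let $Z'\subseteq Z$ be the subset on which this rounded orbit is $2\rho$-separated. Put*
$$\Delta=\frac n{\eta t}+t\sqrt\delta+\frac{n\delta}{\eta s}.$$
*Then*
$$\mathbb E_j\lambda(Z')\le C\Delta,\qquad\mathbb E_j\lambda(Z)\le C\Delta+\mathbb E_j\lambda(M\setminus\Sigma_{n,\rho}).$$

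*Proof.* We may assume that $\Delta$ is below a small constant. Freeze all levels other than $j$.

**The coupling.** We construct two samples of level $j$, giving maps $F$ and $F'$. We also construct vectors $\xi_0,\dots,\xi_{n-1}$, each uniform on $2^{-p}[-\frac12,\frac12)^{2d}$. Start with a uniform point $X_0$, and let
$$X_{k+1}=F'(X_k),\qquad Y_0=[X_0],\qquad Y_{k+1}=[F(Y_k)].$$
Step $k<n$ is carried out if all previous steps were successful and $X_0,\dots,X_k$ is $\rho$-separated. It is *successful* if
$$F(Y_k)=[X_{k+1}]+\xi_k.\tag{7}$$
In that case $Y_{k+1}=[X_{k+1}]$.

At the beginning of step $k$ we have $Y_k=[X_k]$. By (F1), no parameter in $\mathcal C(X_k)$ has yet been drawn. Let $c=c(X_k)$. Draw all parameters in $\mathcal C(X_k)$ except $a_c$, and use the same values for both maps.

By (F2),
$$F(Y_k)=\Theta(q+sa_c),\qquad X_{k+1}=\Theta(q'+sa_c').$$
Here $q,q'$ are already determined, have the same $\theta$-component, and are at distance at most $C\delta$. The map $\Theta$ is the composition of the layers after that of $c$. In defining it we may set the level-$j$ parameters outside $\mathcal C(X_k)$ to zero. It is bi-Lipschitz with bounded constants and preserves volume in $z$.

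Thus the conditional laws $\mu$ of $F(Y_k)$ and $\mu'$ of $X_{k+1}$ are uniform on the $\Theta$-images of two cubes of side $2\eta s$. Their total variation distance is at most $C\delta/(\eta s)$.

If $\xi_k$ is independent of $a_c'$, then the law of $[X_{k+1}]+\xi_k$ is $\mu'$ averaged over the rounding cells. Averaging changes $\mu'$ only on cells which meet the boundary of its support. These cells have total volume at most $C\delta(\eta s)^{2d-1}$, and both densities are at most $(2\eta s)^{-2d}$. So this law is also within $C\delta/(\eta s)$ of $\mu$.

By maximal coupling, we can draw $(a_c',\xi_k,a_c)$ so that $a_c'$ and $\xi_k$ are independent and uniform, $a_c$ is uniform, and (7) fails with probability at most $C\delta/(\eta s)$.

If (7) holds, the two trajectories are within $C\delta$ of each other both before and after the layer of $c$. They use the same angle $\varphi_c$. The factorization in (F2) and the uniform $C^2$ bounds give
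$$|DF(Y_k)-DF'(X_k)|\le C\delta.\tag{8}$$

When the procedure stops, draw all remaining variables independently. For each of the two systems, every newly drawn block has its prescribed law given the earlier draws. The choice of the next block depends only on those draws. Consequently $X_0,F',\xi_0,\dots,\xi_{n-1}$ are independent with their prescribed laws, and so are $X_0,F$.

**Shadowing on the good event.** Let $L'$ be the operator $L_n(X_0)$ for the map $F'$. We discard three events.

- A step is carried out and fails. This has probability at most $Cn\delta/(\eta s)$.
- The sequence $X_0,\dots,X_n$ is $\rho$-separated and $\|L'^{-1}\|_{HS}\ge t$. By Proposition 3.3 this has probability at most $Cn/(\eta t)$.
- We have $\|L'^{-1}\|_{HS}<t$ and $\|L'^{-1}\xi\|>\sqrt\delta/4$. By independence this has probability at most $16\delta t^2$.

Their total probability is at most $C\Delta$.

Outside these events, suppose first that $X_0,\dots,X_n$ is $\rho$-separated. Then all steps succeed. Let $L$ be the operator of $F$ along $\mathbf Y=(Y_0,\dots,Y_{n-1})$. By (8), $\|L-L'\|\le C\delta\le1/(2t)$. A Neumann series gives $\|L^{-1}\|\le2t$ and $\|L^{-1}\xi\|\le\sqrt\delta/2$. Lemma 2.1 yields $w$ with
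$$Lw=\xi+Q_{\mathbf Y}(w),\qquad\|w\|\le\sqrt\delta.$$
By (2) and (7), $Y_k+w_k$ is an orbit of $F$. Hence $X_0\notin Z$.

Otherwise, take the least $k\le n$ such that $\operatorname{dist}(X_k,X_l)<\rho$ for some $l<k$. All steps before $k$ succeeded, so $\operatorname{dist}(Y_k,Y_l)<\rho+2\delta\le2\rho$. Hence $X_0\notin Z'$. This alternative has probability at most $\mathbb E_j\lambda(M\setminus\Sigma_{n,\rho})$. Both estimates follow. ∎

*Proof of Theorem 3.2.* Choose $\varepsilon>0$ such that $\gamma(1+\beta(r-1)+\varepsilon)<\frac12$. Under the assumption of item 2, require also $\gamma(\frac32+\beta(r-1)+\varepsilon)<\frac12$. Put
$$\rho_k=\tfrac12k^{-\beta},\qquad t_k=k^{1+\beta(r-1)+\varepsilon}.$$
Proposition 3.3 and (4) give
$$\mathbb E\,\lambda\big(\Sigma_{k,\rho_k}\cap\{g_k\ge t_k\}\big)\le Ck^{-\varepsilon}\log^2k.$$
This is summable over powers of two. Since $\Sigma_{k,k^{-\beta}}\subseteq\Sigma_{k,\rho_k}$, almost surely
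$$\limsup_{i\to\infty}\lambda(g_{2^i}\ge t_{2^i})\le R_F.$$

Given $\delta$, let $k$ be the least power of two with $k\ge n$. Then $t_k\sqrt\delta\to0$ as $\delta\to0$. Under the assumption of item 2, also $t_k\sqrt{k\delta}\to0$. Corollary 2.3, applied to orbits of length $k$, proves items 1 and 2.

For item 3, apply Proposition 3.4 with $\rho=\rho_n$ and $t=t_n$. By (4),
$$\frac{n\delta}{\eta s}\le\Big(\frac n\eta\Big)^2\delta\le Ct_n^2\delta.$$
Thus $\Delta$ decreases exponentially in $p$. Hence $\sum_p\mathbb E\lambda(Z')<\infty$, and $\lambda(Z')\to0$ almost surely. ∎

It remains to control close returns in case (A).

**Lemma 3.5.** *Let $b=0$, and let $F\in\mathcal D$ be partially hyperbolic with unstable dimension $u$. There are a constant $C$ and a $C^2$ neighborhood of $F$ in $\mathcal D$ on which*
$$\lambda(M\setminus\Sigma_{n,\rho})\le Cn^2\rho^u\qquad\text{for all }n\ge1,\ \rho>0.$$

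*Proof.* We use the absolute continuity of the strong unstable foliation of a $C^2$ partially hyperbolic map; see [4] and [16, Chapters 4 and 7]. It provides a finite cover of $M$ by foliation boxes with two properties. The plaques are graphs of $1$-Lipschitz functions over $u$-dimensional balls. The conditional measures of $\lambda$ on the plaques have uniformly bounded densities with respect to $u$-dimensional volume. The constants depend only on the $C^2$ norm and the cone conditions, so they are uniform on a $C^2$ neighborhood.

Choose $\ell$ such that, on this neighborhood, $F^{-k}$ contracts distances in unstable leaves by a factor $\frac14$ for all $k\ge\ell$. Let $k\ge\ell$. Suppose that $y,y'$ lie in one plaque and that $F^{-k}$ moves both by less than $\rho$. Then
$$\operatorname{dist}(y,y')\le2\rho+\tfrac{\sqrt2}4\operatorname{dist}(y,y'),$$
so $\operatorname{dist}(y,y')\le4\rho$. Integration over the plaques and invariance of $\lambda$ give
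$$\lambda\{x:\operatorname{dist}(F^kx,x)<\rho\}\le C\rho^u.$$
This extends to $1\le k<\ell$, because then $\operatorname{dist}(F^{k\ell}x,x)\le C\operatorname{dist}(F^kx,x)$. Use invariance again and sum over all pairs of times. ∎

*Proof of Theorem 1.1.* Choose $\beta>\beta_0$ such that the assumed inequalities for $\gamma$ still hold with $\beta$ in place of $\beta_0$. In case (A), Lemma 3.5 gives $R_F=0$ for $F\in\mathcal U$, since $\beta u>2$. In case (B), the $\theta$-coordinate shows that $\Sigma_{k,k^{-\beta}}=M$ for all large $k$ and all $F$. Items 1 and 2 therefore follow from Theorem 3.2.

For item 3, take $0<\alpha<\beta u-2$ in case (A) and $\alpha=1$ in case (B). Use $\rho_n,t_n$ as in the preceding proof, and consider
$$B_p=\{\mathbb E_j\lambda(M\setminus\Sigma_{n,\rho_n})\le n^{-\alpha}\}.$$
This event does not depend on level $j$. Proposition 3.4 gives $\mathbb E[\mathbf 1_{B_p}\lambda(Z)]\le C\Delta+n^{-\alpha}$, which is summable in $p$. Hence $\mathbf 1_{B_p}\lambda(Z)\to0$ almost surely.

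Finally, $B_p$ occurs for all large $p$ whenever $F\in\mathcal U$. This is immediate in case (B). In case (A), note that $j\to\infty$ as $p\to\infty$. By continuity in the parameters, every map obtained from $F$ by changing level $j$ eventually lies in the neighborhood of Lemma 3.5. That lemma then implies $B_p$. ∎

## Appendix: Symplectic recursions and unitary operators

This appendix supplies the two linear facts used in Proposition 3.3. Fix $n\ge2$. We work on $\ell^2(\mathbb Z/n\mathbb Z;\mathbb C^{2d})$, and $\Pi_k$ denotes the projection onto site $k$.

The first lemma is a quantitative form of the passage from transfer matrices to scattering matrices (cf. [14]).

**Lemma A.1.** *Let $N_k$, $k\in\mathbb Z/n\mathbb Z$, be real symplectic matrices. There is a unitary operator $U$, depending continuously on these matrices alone, with the following property. For $\varphi\in\mathbb R^n$ put*
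$$W=U\sum_ke^{i\varphi_k}\Pi_k,\qquad(\tilde Lw)_k=w_{k+1}-N_ke^{\varphi_kJ}w_k.$$
*Then the number of singular values of $\tilde L$ in $[0,\tau]$ is at most the number of eigenvalues $\zeta$ of $W$ with $|1-\zeta|\le\sqrt2\,\tau$, counted with multiplicity.*

*Proof.* Write $v=v^++v^-$ for the orthogonal decomposition into the eigenspaces of $J$ with eigenvalues $\pm i$. Each $N_k$ preserves the form $\langle-iJv,v\rangle=|v^+|^2-|v^-|^2$. Therefore
$$|v^+|^2+|(N_kv)^-|^2=|(N_kv)^+|^2+|v^-|^2.$$
It follows that $v\mapsto v^++(N_kv)^-$ is injective, hence bijective, and that
$$S_k\big(v^++(N_kv)^-\big)=(N_kv)^++v^-$$
defines a unitary matrix $S_k$. Define the unitary operator $U$ by
$$(U\psi)_{k+1}^++(U\psi)_k^-=S_k(\psi_k^++\psi_{k+1}^-).$$

Given $w$, put $e=\tilde Lw$ and $\psi_k=w_k^++e^{-i\varphi_k}w_k^-$. The map $w\mapsto\psi$ is unitary. The vector $v=e^{\varphi_kJ}w_k$ satisfies
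$$v^+=e^{i\varphi_k}\psi_k^+,\qquad v^-=\psi_k^-,\qquad N_kv=w_{k+1}-e_k.$$
Consequently
$$(W\psi)_{k+1}^++(W\psi)_k^-=S_k(v^++w_{k+1}^-)=\psi_{k+1}^++\psi_k^--e_k^++S_ke_k^-.$$
Thus $\|W\psi-\psi\|\le\sqrt2\,\|\tilde Lw\|$. The min-max principle proves the claim. ∎

The second lemma is the standard spectral averaging identity for unitary operators (cf. [2]).

**Lemma A.2.** *Let $W$ be as in Lemma A.1. For every $k$ and every Borel subset $I$ of the unit circle, with arc length $|I|$,*
$$\int_{-\pi}^{\pi}\operatorname{Tr}\big(\Pi_k\mathbf 1_I(W)\big)\,d\varphi_k=2d\,|I|.$$

*Proof.* As a function of $I$, the left-hand side is a positive measure of total mass $4\pi d$. For $l\ge1$, the operator $W^l\Pi_k=e^{i\varphi_k}W^{l-1}U\Pi_k$ is a polynomial in $e^{i\varphi_k}$ without constant term. Hence all Fourier coefficients of this measure vanish, except the zeroth. ∎

## References

[1] D. V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature. *Trudy Mat. Inst. Steklov* 90 (1967).

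[2] O. Bourget, J. S. Howland, A. Joye, Spectral analysis of unitary band matrices. arXiv:math-ph/0204016.

[3] R. Bowen, ω-limit sets for Axiom A diffeomorphisms. *J. Differential Equations* 18 (1975).

[4] M. Brin, Ya. Pesin, Partially hyperbolic dynamical systems. *Izv. Akad. Nauk SSSR Ser. Mat.* 38 (1974).

[5] N. Chandramoorthy, Q. Wang, On the probability of finding a nonphysical solution through shadowing. arXiv:2010.13768.

[6] S.-N. Chow, K. J. Palmer, On the numerical computation of orbits of dynamical systems: the higher dimensional case. *J. Complexity* 8 (1992).

[7] V. Chulaevsky, Anderson localization for generic deterministic operators. arXiv:1101.4892. See also [8].

[8] M. Gaume, Wegner-type bounds for a two-particle lattice model with a generic "rough" quasi-periodic potential. arXiv:0904.4829.

[9] C. Grebogi, S. M. Hammel, J. A. Yorke, T. Sauer, Shadowing of physical trajectories in chaotic dynamics: containment and refinement. *Phys. Rev. Lett.* 65 (1990), 1527.

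[10] S. M. Hammel, J. A. Yorke, C. Grebogi, Do numerical orbits of chaotic dynamical processes represent true orbits? *J. Complexity* 3 (1987), 136–145.

[11] V. Horita, A. Tahzibi, Partial hyperbolicity for symplectic diffeomorphisms. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 23 (2006).

[12] A. Hudde, M. Hutzenthaler, A. Jentzen, S. Mazzonetto, On the Itô–Alekseev–Gröbner formula for stochastic differential equations. *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024).

[13] B. R. Hunt, T. Sauer, J. A. Yorke, Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27 (1992).

[14] L. Marin, H. Schulz-Baldes, Scattering zippers and their spectral theory. arXiv:1112.4959.

[15] G. Monakov, S. Tikhomirov, Probabilistic shadowing in linear skew products. arXiv:2012.08264.

[16] Ya. Pesin, *Lectures on Partial Hyperbolicity and Stable Ergodicity*. European Mathematical Society, 2004.

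[17] R. Ramer, On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15 (1974).

[18] T. Sauer, C. Grebogi, J. A. Yorke, How long do numerical chaotic solutions remain valid? *Phys. Rev. Lett.* 79 (1997).

[19] T. Sauer, J. A. Yorke, Rigorous verification of trajectories for the computer simulation of dynamical systems. *Nonlinearity* 4 (1991).

[20] S. Tikhomirov, Hölder shadowing on finite intervals. arXiv:1106.4053.

[21] S. Tikhomirov, Shadowing in linear skew products. arXiv:1411.1541.

[22] S. Tikhomirov, On absolute nonshadowability of transitive maps. arXiv:1606.07716.

[23] F. Wegner, Bounds on the density of states in disordered systems. *Z. Phys. B* 44 (1981).
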